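\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]{\renewcommand{\restatedname}{#1}\begin{restatedinner}}{\end{restatedinner}}
\newlist{parts}{enumerate}{1}
\setlist[parts,1]{label={(\alph*)}}

\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Per}{Per}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
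\newcommand{\FF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}

\title{Fixed-Point Proportions of Polarized Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed-point proportion of an iterated Galois group is the measure of the set of elements that fix a vertex on every level of the preimage tree. The problem of deciding when it is positive goes back to Odoni. We give a necessary and sufficient geometric condition, for polarized endomorphisms of normal complex projective varieties of any dimension. The proportion is always rational, and is obtained by counting components of fiber products on one finite equivariant cover. It vanishes unless some finite nonempty set equals its own unramified preimage. No martingale or post-critical hypothesis is needed.

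As an application, a polarized endomorphism over a number field with no such finite set has an arbitrarily small proportion of periodic points modulo a positive density of primes.
\end{abstract}

\section{Introduction}

Let \(f:X\to X\) be a polarized endomorphism of a normal complex projective variety, such as an endomorphism of \(\PP^r\) of degree at least two. The iterated preimages of the generic point of \(X\) form a rooted tree. The Galois group \(G\) of the field they generate is the geometric iterated Galois group of \(f\), also called its profinite iterated monodromy group. The \emph{fixed-point proportion} \(\FPP(f)\) is the Haar measure of the set of elements of \(G\) that fix a vertex on every level. Through the Chebotarev density theorem, it bounds the proportion of periodic points in suitable reductions of \(f\).

For which \(f\) is \(\FPP(f)\) positive, and what is its value? For \(X=\PP^1\), this problem has been solved for polynomials~\cite{FR26a} and for large classes of rational functions~\cite{BJKL,Rad26}. In higher dimension there is a formula for Latt\`es maps~\cite{Li26}. Here we treat all polarized endomorphisms in all dimensions.

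\subsection{Summary of Results}

Let \(R\subset X\) be the locus where \(f\) is not \'etale. Extending the terminology used on the projective line~\cite{MS00,Jon15,BJKL}, call a finite nonempty set \(\Sigma\subset X(\CC)\) \emph{exceptional} if
\[f^{-1}(\Sigma)\setminus R=\Sigma.\]
This is a strong condition. Some point of \(\Sigma\) must have at most one preimage outside \(R\).

\begin{restated}{Theorem~\ref{thm:exceptional}}
Let \(f\) be a polarized endomorphism of a normal complex projective variety of positive dimension. If \(f\) has no exceptional set, then \(\FPP(f)=0\).
\end{restated}

The converse fails already for polynomials, by~\cite{FR26a}. The exact condition involves \emph{Galois dynamical pullbacks}: Galois covers \(Y\to X\) to which \(f\) lifts as an endomorphism \(F\), some iterate of which commutes with the deck group \(\Delta\) (Definition~\ref{def:pullback}). For \(\delta\in\Delta\), and for \(m,n\) such that \(F^m\) and \(F^n\) commute with \(\Delta\), let \(b_{m,n}(\delta)\) be the number of irreducible components of
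\[\{(y,y')\in Y\times Y: F^m(y)=F^n(y')\}\]
preserved by \(\delta\times\delta\). Call \(\delta\) \emph{bounded} if \(\sup_n b_{n,n}(\delta)<\infty\).

\begin{restated}{Theorem~\ref{thm:formula}}
Let \(f\) be a polarized endomorphism of a normal complex projective variety of positive dimension.
\begin{parts}
\item \(\FPP(f)>0\) if and only if some Galois dynamical pullback of \(f\) has a bounded deck transformation.
\item There is a Galois dynamical pullback, whose deck group \(\Delta\) is a quotient of \(G\), such that \(\kappa(\delta)=\lim_m\lim_n b_{m,n}(\delta)\) is a positive integer for every bounded \(\delta\in\Delta\), and
\[\FPP(f)=\frac1{|\Delta|}\sum_{\delta\text{ bounded}}\frac1{\kappa(\delta)}.\]
In particular, \(\FPP(f)\) is rational.
\end{parts}
\end{restated}

Section~\ref{sec:groups} concerns an arbitrary fractal group \(G\). Let \(N\) be the intersection of its open normal self-similar subgroups. We show that in almost every coset of \(N\), the proportion of elements fixing an end of the tree is zero or the reciprocal of an integer. In the second case we obtain a finite-level condition that forces a fixed end (Theorem~\ref{thm:group}).

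Section~\ref{sec:geometry} locates the cosets that contribute. The main difficulty in higher dimension is that \(G/N\) can be infinite (Example~\ref{ex:infinite}). We show that almost every contributing coset is nevertheless a local monodromy element of finite order, at a periodic point where \(f\) is \'etale. The two theorems are deduced in Section~\ref{sec:main}.

Section~\ref{sec:applications} gives the consequence for periodic points modulo primes. It also gives post-critically infinite endomorphisms of every \(\PP^r\) with positive fixed-point proportion. So the condition in Theorem~\ref{thm:formula}(a) cannot be replaced by a list of Chebyshev and Latt\`es maps. We do not attempt to list all the maps that satisfy it.

\subsection{Context}

Odoni used fixed-point proportions to bound the density of prime divisors of polynomial recurrences~\cite{Odo85a,Odo85b}. Jones observed that the number of fixed vertices on level \(n\) is often a martingale~\cite{Jon07}, and applied this to post-critically finite polynomials with no exceptional set in the affine line~\cite{Jon15}. Juul, Kurlberg, Madhu and Tucker made the connection with periodic points modulo primes~\cite{JKMT}. Bridy, Jones, Kelsey and Lodge proved vanishing for post-critically finite rational functions with no exceptional set, under further hypotheses such as doubly transitive monodromy~\cite{BJKL}.

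Fari\~na-Asategui and Radi settled the polynomial case, where only Chebyshev maps have positive proportion~\cite{FR26a}. They use the fact that taking sections preserves Haar measure on a fractal group~\cite{Far}, and so do we. Adams showed that open self-similar subgroups of the group of a rational function correspond to dynamical pullbacks~\cite{Ada25}. Lemma~\ref{lem:index} and Proposition~\ref{prop:pullback} adapt those arguments.

The closest earlier result is due to Radi~\cite{Rad26}: a tame rational function whose group satisfies the martingale condition, and which is not a dynamical pullback, has fixed-point proportion zero. The proof finds a mixing subgroup of finite index from the ramification portrait. In characteristic zero, Theorem~\ref{thm:formula} removes the martingale condition and the restriction to curves, and it also covers the pullbacks. For Latt\`es maps the proportion is computed in~\cite{FR26b} and, for quotients of abelian varieties, in~\cite{Li26}.

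Counting invariant components of a fiber product is the standard method in the theory of exceptional covers over finite fields; see~\cite{GTZ}. In our setting a deck transformation takes the place of Frobenius.

\subsection{Notation}

Groups act on the left, and Haar measures have total mass one.
\begin{enumerate}[label={(\arabic*)}]
\item \(X\) is a normal irreducible complex projective variety of dimension \(r\ge1\).
\item \(f:X\to X\) is polarized: \(f^*L\cong L^{\otimes q}\) with \(L\) ample and \(q\geq2\). It is finite of degree \(d=q^r\). If \(W\) is a subvariety with \(f^k(W)=W\), then \(f^k|_W\) has degree \(q^{k\dim W}\).
\item \(K=\CC(X)\), \(\Omega\) is an algebraic closure of \(K\), \(\cG=\Gal(\Omega/K)\), and \(t\in X(K)\) is the generic point.
\item \(K_\infty\subset\Omega\) is generated by the iterated preimages of \(t\). Outside Section~\ref{sec:groups}, \(G=\Gal(K_\infty/K)\).
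\item \(T\) is the tree of finite words in \(\{0,\dots,d-1\}\), and \(\partial T\) is its space of ends.
\end{enumerate}
For a closed subgroup \(G\le\Aut T\) we use the following.
\begin{enumerate}[label={(\arabic*)},resume]
\item \(\mu\) is its Haar measure, \(G_v\) is the stabilizer of a vertex or end \(v\), and \(G(n)\) is the pointwise stabilizer of level \(n\). For \(H\le G\), put \(H_v=H\cap G_v\) and \(H(n)=H\cap G(n)\).
\item \(P\) is the stabilizer of the end \(000\cdots\).
\item \(\chi_n(g)\) is the number of vertices on level \(n\) fixed by \(g\).
\item \(E\) is the closed set of elements that fix an end. The fixed-point proportion is \(\mu(E)\).
\end{enumerate}

\section{Preliminaries}

The \emph{section} \(g|_v\) of \(g\in\Aut T\) at a vertex \(v\) is defined by \(g(vw)=g(v)\,g|_v(w)\). The map \(\pi_v:g\mapsto g|_v\) is a homomorphism on the stabilizer of \(v\). We write \(\pi=\pi_0\).

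\begin{definition}
A closed subgroup \(G\le\Aut T\) is \emph{fractal} if it is transitive on every level, contains all sections of its elements, and satisfies \(\pi_v(G_v)=G\) for all \(v\). A subgroup \(H\le G\) is \emph{self-similar} if \(\pi_v(H_v)\subseteq H\) for all \(v\).
\end{definition}

The iterated Galois group is fractal for the same reason as in dimension one. Let \(t_0,\dots,t_{d-1}\in X(\Omega)\) be the preimages of \(t\). Each is a generic point of \(X\), so there is a \(\CC\)-automorphism \(\lambda_i\) of \(\Omega\) with \(\lambda_i(t)=t_i\). For \(v=i_1\cdots i_n\), put \(\lambda_v=\lambda_{i_1}\cdots\lambda_{i_n}\) and \(t_v=\lambda_v(t)\). This identifies the preimage tree with \(T\). The section of \(\sigma\in\cG\) at \(v\) is induced by \(\lambda_{\sigma(v)}^{-1}\sigma\lambda_v\in\cG\). The element \(\lambda_v\sigma\lambda_v^{-1}\in\cG\) fixes \(v\) and has section \(\sigma\). The action is transitive on levels because \(X\) is irreducible.

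\begin{lemma}\label{lem:burnside}
Let a profinite group act continuously on a finite set. Let \(M\) be a closed subgroup, normalized by an element \(g\). The average number of fixed points of an element of \(gM\) is the number of \(M\)-orbits preserved by \(g\).
\end{lemma}
\begin{proof}
The proportion of \(gM\) fixing a given point of an orbit \(O\) is \(1/|O|\) if \(gO=O\), and zero otherwise.
\end{proof}

Since \(X\) is normal, \(f\) is open and has a local degree at every point. Local degrees are multiplicative under composition and sum to \(d\) on each fiber. The local degree is one exactly where \(f\) is \'etale.

By a \emph{place} we mean either a point of \(X(\CC)\) or a divisorial valuation of \(K\) with value group \(\ZZ\). A point \(x'\) \emph{lies over \(x\) at level \(n\)} if \(f^n(x')=x\). A valuation \(w'\) lies over \(w\) at level \(n\) if \(w'\circ(f^n)^*=ew\) for an integer \(e\), the ramification index. A \emph{decomposition group} \(D_w\le G\) of a place \(w\) is the stabilizer of a point above it in the normalization of \(X\) in \(K_\infty\), or of an extension of the valuation to \(K_\infty\). It is unique up to conjugacy.

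\begin{proposition}\label{prop:decomposition}
Let \(w\) be a place.
\begin{parts}
\item The \(D_w\)-orbits on level \(n\) correspond bijectively to the places \(w'\) over \(w\) at level \(n\), compatibly as \(n\) varies. If \(v\) is in the orbit corresponding to \(w'\), then \(\pi_v(D_w\cap G_v)\) is a decomposition group of \(w'\).
\item If \(w\) is a point, the length of this orbit is the local degree of \(f^n\) at \(w'\).
\item If \(w\) is a valuation, the inertia group \(I_w\) is central in \(D_w\), and the length of \(I_wv\) is the ramification index of \(w'\) over \(w\). If \(w\) is centered at a closed point \(x\), then \(D_w\) lies in a decomposition group of \(x\).
\end{parts}
\end{proposition}
\begin{proof}
This is standard ramification theory; see~\cite[Chapter V, \S2]{Bou} and~\cite[Chapter II, \S9]{Neu}. It applies because the normalization of \(X\) in \(\CC(t_v)\) is \(f^n:X\to X\), and \(\pi_v\) is restriction to the Galois extension \(\lambda_v(K_\infty)/\CC(t_v)\). Inertia is central because it is tame and \(K\) contains all roots of unity.
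\end{proof}

We also need the structure of the maximal rationally connected fibration of a polarized system. A finite surjective morphism is \emph{quasi-\'etale} if it is \'etale in codimension one.

\begin{theorem}[Nakayama, Nakayama--Zhang, Meng--Zhang]\label{thm:mrc}
Let \(F\) be a polarized endomorphism of a normal complex projective variety \(Y\). There is a dominant rational map \(Y\dashrightarrow Z\) with irreducible rationally connected general fibers, where \(Z\) is normal and projective (possibly a point), with these properties.
\begin{parts}
\item \(Z\) has canonical singularities and a quasi-\'etale cover by an abelian variety, and \(F\) descends to a polarized endomorphism \(F_Z\) of \(Z\)~\cite[Proposition 1.6]{MZ}.
\item Every automorphism \(\delta\) of \(Y\) descends to an automorphism \(\delta_Z\) of \(Z\)~\cite[Theorems 4.18 and 4.19]{Nak}.
\item There is a Galois quasi-\'etale cover \(\tau:A\to Z\) by an abelian variety, through which every quasi-\'etale cover of \(Z\) by an abelian variety factors~\cite[Lemma 2.12 and the remark after Definition 2.13]{NZ}.
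\end{parts}
\end{theorem}

\section{Fixed Points in Fractal Groups}\label{sec:groups}

In this section \(G\le\Aut T\) is any fractal group. Note that \(\pi^{-1}(P)=P\), so \(\pi\) restricts to a surjective endomorphism of \(P\).

\subsection{Open Self-Similar Subgroups}

Let \(\cN\) be the set of open normal self-similar subgroups of \(G\). It is countable and closed under finite intersections. If \(a\in G\) takes \(0^n\) to \(v\), then for \(g\in G_v\) we have
\begin{equation}\label{eq:section}
g|_v=a|_{0^n}\cdot\pi^n(a^{-1}ga)\cdot(a|_{0^n})^{-1}.
\end{equation}
Hence a normal subgroup \(H\) is self-similar as soon as \(\pi(H_0)\subseteq H\).

\begin{lemma}[compare {\cite[Section 3.1]{Ada25}}]\label{lem:index}
Every \(H\in\cN\) satisfies \(\pi^{-1}(H)=H_0\) and is transitive on every level.
\end{lemma}
\begin{proof}
We have \([G:H]\le[G:\pi(H_0)]\le[G_0:H_0]\le[G:H]\), so these indices are equal. Thus \(\pi(H_0)=H\) and \(HG_0=G\), and transitivity follows by induction on the level. The groups \(H_0\subseteq\pi^{-1}(H)\) have the same index in \(G_0\), so they coincide.
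\end{proof}

Put
\[N=\bigcap_{H\in\cN}H,\qquad\Gamma=G/N,\]
and denote images in \(\Gamma\) by a bar. By compactness \(N\) is transitive on \(\partial T\), so \(G=NP\). Also \(\pi^{-1}(N)=N_0\). Therefore \(\pi\) induces an automorphism
\[\varphi:\Gamma=G_0/N_0\longrightarrow G/N=\Gamma,\]
and likewise an automorphism of \(G/H\) for each \(H\in\cN\). By~\eqref{eq:section}, for each vertex \(v\) on level \(n\) there is \(c_v\in\Gamma\) such that
\begin{equation}\label{eq:phi}
\overline{g|_v}=c_v\,\varphi^n(\bar g)\,c_v^{-1}\qquad\text{for all }g\in G_v.
\end{equation}

The first half of the next proof is the classical argument for automorphisms of compact groups~\cite{Hal}. The final passage to the normal core is as in~\cite{Ada25}.

\begin{lemma}\label{lem:ergodic}
If \(\psi\in L^2(P)\) and \(\psi\circ\pi=\psi\), then \(\psi\) agrees almost everywhere with a function on \(P/(P\cap N)=\Gamma\).
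\end{lemma}
\begin{proof}
Write \(\psi=\sum_\rho\psi_\rho\) by the Peter--Weyl theorem, with \(\rho\) running over the irreducible representations of \(P\). The map \(\rho\mapsto\rho\circ\pi\) is an injection of this set into itself. Composition with \(\pi\) is an isometry taking the \(\rho\)-component of \(L^2(P)\) onto the \((\rho\circ\pi)\)-component. So \(\|\psi_{\rho\circ\pi}\|=\|\psi_\rho\|\), and every \(\rho\) with \(\psi_\rho\ne0\) is periodic. For such a \(\rho\), the subgroup \(Q=\bigcap_{j\ge0}\ker(\rho\circ\pi^j)\) is open in \(P\), and \(\pi^{-1}(Q)=Q\). It suffices to prove that \(P\cap N\subseteq Q\).

Choose \(k\) with \(P(k)\subseteq Q\), and put \(U=Q\,G(k)\), so that \(U\cap P=Q\). The subgroups \(U^{[n]}=\pi^n(U\cap G_{0^n})\) are open in \(G\), and \(U^{[n]}\cap P=\pi^n(Q)=Q\). In particular, the clopen sets \(U\) and \(U^{[1]}\) agree on \(P=\bigcap_nG_{0^n}\). By compactness they agree on some \(G_{0^m}\). Applying \(\pi^m\) gives
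\[U^{[m]}=U^{[m+1]}=\pi(U^{[m]}\cap G_0).\]
Let \(H\) be the normal core of \(U^{[m]}\). Then \(\pi(H_0)\) is normal in \(G\) and contained in \(U^{[m]}\), hence in \(H\). So \(H\in\cN\), and \(P\cap N\subseteq P\cap H\subseteq Q\).
\end{proof}

\subsection{Fixed Points in a Coset}

We regard \(\gamma\in\Gamma\) as a coset of \(N\) in \(G\), and define two probability measures on it. The first, \(\mu_\gamma\), is the uniform measure, so that \(\mu=\int_\Gamma\mu_\gamma\,d\gamma\). The second, \(\nu_\gamma\), is the distribution of \(apa^{-1}\), where \(a\in N\) and \(p\in P\cap\gamma\) are uniform and independent. Both depend weakly continuously on \(\gamma\).

If \(p\) is instead uniform in \(G_{0^n}\cap\gamma\), the distribution of \(apa^{-1}\) is \(\chi_n\mu_\gamma\), because \(N\) is transitive on level \(n\). Therefore
\begin{equation}\label{eq:weak}
\chi_n\mu_\gamma\longrightarrow\nu_\gamma\quad\text{weakly as }n\to\infty.
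\end{equation}
In particular, both families of measures are compatible with conjugation by \(G\).

\begin{lemma}\label{lem:integer}
Let \(g\in\gamma\), and let \(M\) be an open subgroup of \(N\) normalized by \(g\). Then \(\nu_\gamma(gM)/\mu_\gamma(gM)\) is the number of \(M\)-orbits on \(\partial T\) preserved by \(g\).
\end{lemma}
\begin{proof}
The number of \(M\)-orbits on level \(n\) is nondecreasing and at most \([N:M]\). So for large \(n\) these orbits correspond bijectively to the orbits on \(\partial T\). Apply Lemma~\ref{lem:burnside}, and evaluate~\eqref{eq:weak} on the clopen subset \(gM\) of \(\gamma\).
\end{proof}

Put \(c(\gamma)=\mu_\gamma(E)\), so that \(\mu(E)=\int_\Gamma c\).

\begin{proposition}\label{prop:measure}
For almost every \(\gamma\in\Gamma\),
\begin{equation}\label{eq:measure}
\mu_\gamma|_E=c(\gamma)\,\nu_\gamma\qquad\text{and}\qquad c(\varphi(\gamma))=c(\gamma).
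\end{equation}
\end{proposition}
\begin{proof}
Let \(E_v=\pi_v^{-1}(E)\subseteq G_v\) be the set of elements fixing an end through \(v\). If \(v\) is on level \(n\), then \(\mu(E_v)=d^{-n}\mu(E)\), since \(\pi_v\) is a surjective homomorphism. These \(d^n\) sets have union \(E\), so their pairwise intersections are null.

Let \(m_n=d^n\mu|_{E_{0^n}}\), and let \(\Av\) be the operation of averaging a measure over conjugation by \(N\). Then \(m_n\) is at most the Haar measure of \(G_{0^n}\), and
\[\pi_*m_{n+1}=m_n,\qquad\Av(m_n)=\sum_{|v|=n}\mu|_{E_v}=\mu|_E.\]
Let \(m\) be a weak limit point of \(\frac1n(m_1+\dots+m_n)\). It is at most the Haar measure of \(P\), and it satisfies \(\pi_*m=m\) and \(\Av(m)=\mu|_E\).

Let \(\psi\) be the density of \(m\) on \(P\). Invariance of \(m\) gives \(\langle\psi\circ\pi,\psi\rangle=\|\psi\|^2\). As \(\|\psi\circ\pi\|=\|\psi\|\), we get \(\psi\circ\pi=\psi\). By Lemma~\ref{lem:ergodic}, \(\psi\) is a \(\varphi\)-invariant function on \(\Gamma\). Hence
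\[\int_\Gamma\mu_\gamma|_E\,d\gamma=\mu|_E=\Av(m)=\int_\Gamma\psi(\gamma)\nu_\gamma\,d\gamma.\]
By uniqueness of disintegration, \(\mu_\gamma|_E=\psi(\gamma)\nu_\gamma\) for almost every \(\gamma\). Comparing total masses gives \(\psi=c\) almost everywhere.
\end{proof}

Let \(\Gamma^+\) be the set of \(\gamma\) such that \(c(\gamma)>0\) and~\eqref{eq:measure} holds at \(\varphi^j(\gamma)\) for all \(j\in\ZZ\). It is invariant under conjugation and under \(\varphi^{\pm1}\), and \(\mu(E)=\int_{\Gamma^+}c\).

\begin{theorem}\label{thm:group}
Let \(G\) be a fractal group.
\begin{parts}
\item For every \(\gamma\in\Gamma^+\), the number \(\kappa(\gamma)=1/c(\gamma)\) is an integer, and \(\int\chi_n\,d\nu_\gamma\to\kappa(\gamma)\).
\item For almost every \(\gamma\in\Gamma^+\) there is an integer \(J\) with the following property: every element of the coset \(\varphi^{-J}(\gamma)\) that fixes a vertex on level \(J\) fixes an end.
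\end{parts}
\end{theorem}
\begin{proof}
Let \(\gamma\in\Gamma^+\). For \(g\) and \(M\) as in Lemma~\ref{lem:integer}, equation~\eqref{eq:measure} gives
\begin{equation}\label{eq:discrete}
\frac{\mu_\gamma(E\cap gM)}{\mu_\gamma(gM)}\in c(\gamma)\ZZ.
\end{equation}

(a) Take \(M=N(k)\). For \(\mu_\gamma\)-almost every \(g\in E\cap\gamma\), the ratio in~\eqref{eq:discrete} tends to \(1\) as \(k\to\infty\), by the Lebesgue density theorem. It therefore equals \(1\) for large \(k\). This shows that \(1/c(\gamma)\) is an integer. Since \(E\) is closed, it also shows that \(gN(k)\subseteq E\). So the interior of \(E\cap\gamma\) in \(\gamma\) has \(\mu_\gamma\)-measure \(c(\gamma)\), and \(\nu_\gamma\)-measure \(1\). By~\eqref{eq:weak} and the portmanteau theorem,
\[\varepsilon_n(\gamma):=\int_E\chi_n\,d\mu_\gamma\longrightarrow1.\]
Finally, \(\int\chi_n\,d\nu_\gamma=\kappa(\gamma)\varepsilon_n(\gamma)\) by~\eqref{eq:measure}.

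(b) For any vertex \(v\) on level \(n\), the number \(\varepsilon_n(\gamma)\) is the proportion of \(\gamma\cap G_v\) that lies in \(E\). By~\eqref{eq:discrete} with \(M=N_v\), it belongs to \(c(\gamma)\ZZ\). Since \(\varphi\) preserves \(\Gamma^+\) and Haar measure,
\[\int_{\Gamma^+}\bigl(1-\varepsilon_n(\varphi^{-n}(\gamma))\bigr)\,d\gamma=\int_{\Gamma^+}\bigl(1-\varepsilon_n(\gamma)\bigr)\,d\gamma\longrightarrow0.\]
The integrand is nonnegative, so \(\varepsilon_n(\varphi^{-n}(\gamma))\to1\) almost everywhere along a subsequence. These numbers lie in the discrete set \(c(\gamma)\ZZ\), so \(\varepsilon_J(\varphi^{-J}(\gamma))=1\) for some \(J\). As \(E\) is closed, it contains \(\varphi^{-J}(\gamma)\cap G_v\) for every \(v\) on level \(J\).
\end{proof}

For the geometry we need closed sets of cosets. For a positive integer \(\kappa\), let
\[S_\kappa=\{\gamma\in\Gamma:\nu_{\varphi^j(\gamma)}\le\kappa\,\mu_{\varphi^j(\gamma)}\text{ for all }j\in\ZZ\}.\]
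This set is closed, and invariant under conjugation and \(\varphi^{\pm1}\). Every \(\gamma\in\Gamma^+\) lies in \(S_{\kappa(\gamma)}\).

\begin{lemma}\label{lem:bound}
Suppose \(\bar g\in S_\kappa\), and let \(M\) be a closed subgroup of \(N\) normalized by \(g\). Then \(g\) preserves at most \(\kappa\) orbits of \(M\) on \(\partial T\). In particular, \(g\) fixes at most \(\kappa\) ends.
\end{lemma}
\begin{proof}
For open \(M\) this follows from Lemma~\ref{lem:integer}. In general, finitely many distinct \(M\)-orbits are disjoint compact sets, so they have disjoint images on some level \(k\). They then lie in distinct orbits of the open subgroup \(M\,N(k)\).
\end{proof}

\section{Pullbacks and Local Monodromy}\label{sec:geometry}

We return to the iterated Galois group \(G\) of \(f\). We first interpret \(\Gamma\) as the Galois group of a tower of covers to which \(f\) lifts, and then study its decomposition groups.

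\subsection{Dynamical Pullbacks in Higher Dimension}

\begin{definition}\label{def:pullback}
A \emph{Galois dynamical pullback} of \(f\) consists of a finite Galois cover \(p:Y\to X\), with \(Y\) normal and irreducible, and an endomorphism \(F\) of \(Y\) with \(pF=fp\). We require an automorphism \(\alpha\) of the deck group \(\Delta\) such that \(F\delta=\alpha(\delta)F\) for all \(\delta\in\Delta\).
\end{definition}

For curves this is the notion introduced in~\cite{Ada25}. The map \(F\) has degree \(d\) and is polarized by \(p^*L\). Fix \(y\in Y(\Omega)\) above \(t\). Since \(\alpha\) is injective, \(p\) is injective on \(F^{-n}(y)\), and so identifies it with level \(n\) of the tree. The sets \(\cG_\delta=\{\sigma\in\cG:\sigma y=\delta y\}\) are the cosets of \(\Gal(\Omega/\CC(y))\). If \(\alpha^n=1\), then
\begin{equation}\label{eq:twist}
\sigma\in\cG_\delta\text{ acts on level }n\text{ as }\delta^{-1}\sigma\text{ acts on }F^{-n}(y).
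\end{equation}
These remarks concern only generic points, so they also hold when the maps involved are dominant rational maps.

\begin{proposition}\label{prop:pullback}
Let \(H\) be an open normal subgroup of \(G\), and let \(Y_H\) be the normalization of \(X\) in its fixed field \(K_H\). Then \(H\in\cN\) if and only if \(Y_H\to X\) underlies a Galois dynamical pullback.
\end{proposition}
\begin{proof}
Let \(y\) be the tautological point, so that \(K_H=\CC(y)\). Write \(\sigma y=\delta(\sigma)y\). Then \(\sigma\mapsto\delta(\sigma)^{-1}\) identifies \(G/H\) with the deck group.

Suppose \(H\in\cN\). The equality \(\pi^{-1}(H)=H_0\) says that \(\lambda_0(K_H)=K_H(t_0)\). So \(y=F(\lambda_0y)\) for a rational self-map \(F\) of \(Y_H\) that lifts \(f\). It is a morphism by the universal property of normalization. If \(\sigma\) fixes \(t_0\), then \(\sigma\lambda_0y=\delta(\sigma|_0)\lambda_0y\). Applying \(F\) gives \(\delta(\sigma)F=F\delta(\sigma|_0)\), so we may take for \(\alpha\) the automorphism induced by \(\varphi^{-1}\).

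Conversely, given \(F\), let \(y_0\in F^{-1}(y)\) be the unique point above \(t_0\). An element of \(\cG\) that fixes \(y\) and \(t_0\) fixes \(\CC(y_0)=\lambda_0(K_H)\). Thus \(\pi(H_0)\subseteq H\).
\end{proof}

The following example is not used in the proofs. It shows why we cannot assume that \(\Gamma\) is finite.

\begin{example}\label{ex:infinite}
Let \(C=\CC/\ZZ[i]\), let \(\mathcal L=\cO_C([0])\), and let \(a=2+i\). Then \(a^*\mathcal L\cong\mathcal L^{\otimes5}\). Multiplication by \(a\) and the fifth power map on fibers define a polarized endomorphism \(f\) of \(\PP(\cO\oplus\mathcal L)\). It restricts to a covering of the complement of the zero section in \(\mathcal L\), whose fundamental group \(\Pi\) is the integral Heisenberg group.

The subgroup \(f^n_*\Pi\) meets the center \(\ZZ\) in \(5^n\ZZ\). Taking commutators shows that its normal core maps into \(5^n\ZZ[i]\). So \(K_\infty\) contains the function field of the cover obtained by base change along \((2-i)^n:C\to C\). This cover is a Galois dynamical pullback, since \(2+i\) and \(2-i\) are coprime. Hence \(\Gamma\) surjects onto \(\ZZ_5\), and \(\varphi\) has infinite order.
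\end{example}

\begin{lemma}\label{lem:branch}
There is a proper closed subset \(B\subset X\) outside which \(Y_H\to X\) is \'etale for all \(H\in\cN\).
\end{lemma}
\begin{proof}
Let \(B_H\) be the reduced branch divisor of \(Y_H\to X\). For a prime divisor \(b\), let \(e_b\) be the ramification index of \(f\) along \(b\), and put \(R_f=\sum(e_b-1)b\). If \(e_b=1\) and \(f(b)\subseteq B_H\), then comparing ramification indices in \(fp=pF\) shows that \(b\subseteq B_H\). Therefore
\[f^*B_H\le B_H+2R_f.\]
Pullback by \(f\) multiplies the \(L\)-degree of a Weil divisor by \(q\), so \((q-1)\deg B_H\le2\deg R_f\). The divisors \(B_H\) form a directed family of bounded degree, so their union is a divisor. By purity of the branch locus, we may take for \(B\) its union with the singular locus of \(X\).
\end{proof}

Fix a projective resolution \(\tilde X\to X\) on which the preimage of \(B\) is a simple normal crossings divisor \(\tilde B\). Let \(\tilde Y_H\) be the normalization of \(\tilde X\) in \(K_H\). For \(z\in\tilde X(\CC)\), let \(\Lambda_z\le\Gamma\) be the stabilizer of a compatible system of points of the \(\tilde Y_H\) above \(z\). Let \(\ord_z\) be the order of vanishing at \(z\). It is a divisorial valuation whose center on \(X\) is a closed point.

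\begin{lemma}\label{lem:local}
The groups \(\Lambda_z\) have the following properties.
\begin{parts}
\item \(\Lambda_z\) is the image in \(\Gamma\) of a decomposition group of \(\ord_z\).
\item They fall into finitely many conjugacy classes, and each has finitely many elements of finite order.
\end{parts}
\end{lemma}
\begin{proof}
(a) Choose coordinates at \(z\) such that \(\tilde B\subseteq\{u_1\cdots u_r=0\}\). By Abhyankar's lemma, the completed local ring of \(\tilde Y_H\) at a point above \(z\) embeds in \(\CC[[u_1^{1/m},\dots,u_r^{1/m}]]\) for some \(m\), and the stabilizer of the point is induced by the Kummer group of this ring. The order of vanishing at the origin is invariant under the Kummer group and restricts to \(m\ord_z\). So the stabilizer fixes an extension of \(\ord_z\). Conversely, the stabilizer of a valuation fixes its center. Now pass to the limit over \(H\).

(b) The group \(\Lambda_z\) is the closure of the image of the local fundamental group of \(\tilde X\setminus\tilde B\) at \(z\). Its conjugacy class is constant on each of the finitely many connected strata of \((\tilde X,\tilde B)\). It is a quotient of \(\hat\ZZ^r\), and only primes \(\ell\le d\) divide the order of \(\Aut T\). So it is a finite product of finitely generated \(\ZZ_\ell\)-modules, and has finite torsion subgroup.
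\end{proof}

\subsection{Fixed Points of Deck Transformations}

\begin{proposition}\label{prop:lefschetz}
Almost every \(\gamma\in\Gamma^+\) is conjugate to an element of some \(\Lambda_z\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:local}(b), the union of all conjugates of the \(\Lambda_z\) is closed in \(\Gamma\). Its image in \(G/H\) is the set of elements that fix a point of \(\tilde Y_H\). Recall that \(\cN\) is countable and \(c>0\) on \(\Gamma^+\). So it suffices to fix \(H\in\cN\) and show that \(\mu\)-almost every \(g\in E\) has a fixed point on \(\tilde Y_H\). Let \((Y,F,\Delta,\alpha)\) be the pullback attached to \(H\), and take \(Z\) and \(\tau:A\to Z\) from Theorem~\ref{thm:mrc}.

\medskip\noindent\emph{Step 1: a pullback fibered over \(A\).}
The canonical class of \(Z\) is torsion, so \(F_Z\) is quasi-\'etale by the ramification formula. By Theorem~\ref{thm:mrc}(c), it lifts to a polarized endomorphism \(F_A\) of \(A\), and each \(\delta_Z\) lifts to an automorphism of \(A\). Let \(\Delta'\) be the finite group of pairs \((\delta,\delta_A)\), where \(\delta\in\Delta\) and \(\delta_A\) lifts \(\delta_Z\). Since \(\CC(Z)\) is algebraically closed in \(\CC(Y)\), the ring \(\CC(Y)\otimes_{\CC(Z)}\CC(A)\) is the function field of a variety \(V\). It is Galois over \(K\) with deck group \(\Delta'\), and \(F_V=(F,F_A)\) is a rational self-map of \(V\) lifting \(f\).

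Since \(\tau\) is Galois, for each \((\delta,\delta_A)\in\Delta'\) there is a unique lift \(\beta\) of \(\alpha(\delta)_Z\) with \(F_A\delta_A=\beta F_A\). This defines an endomorphism \(\alpha'\) of \(\Delta'\) such that \(F_V\epsilon=\alpha'(\epsilon)F_V\). If \((\delta,\delta_A)\) is in its kernel, then \(\delta=1\) and \(F_A\delta_A=F_A\). So \(\delta_A\) is a translation in the deck group of \(\tau\), and is trivial by the minimality of \(\tau\). Thus \(\alpha'\) is an automorphism. Let \(k\) be its order.

\medskip\noindent\emph{Step 2: the eigenvalue \(1\) has probability zero.}
Fix \((y,a)\in V(\Omega)\) above \(t\), and fix \(\epsilon=(\delta,\delta_A)\in\Delta'\). Let \(u\) and \(\Phi\) be the linear parts of \(\delta_A\) and \(F_A\). Then \(u\) commutes with \(\Phi^k\). Let \(n\) be a multiple of \(k\). By~\eqref{eq:twist}, if \(\sigma\in\cG_\epsilon\) fixes a vertex on level \(n\), then the permutation \(\theta_\sigma=\delta_A^{-1}\sigma\) of \(F_A^{-n}(a)\) has a fixed point.

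The set \(F_A^{-n}(a)\) is a torsor under \(W_n=\ker\Phi^n\), and
\[\theta_\sigma(a'+w)=\theta_\sigma(a')+u^{-1}w\qquad(w\in W_n).\]
The field \(\CC(a)\) is algebraically closed in \(\CC(y,a)\), so \(\Gal(\Omega/\CC(y,a))\) is transitive on \(F_A^{-n}(a)\). Hence, for fixed \(a'\), the point \(\theta_\sigma(a')\) is uniformly distributed as \(\sigma\) ranges over \(\cG_\epsilon\). It follows that \(\theta_\sigma\) has a fixed point with probability
\[\frac{|(1-u^{-1})W_n|}{|W_n|}=\frac1{|W_n\cap\ker(1-u)|}.\]
Suppose \(u\) has eigenvalue \(1\) on the tangent space of \(A\). Then the identity component of \(\ker(1-u)\) has positive dimension. It is preserved by \(\Phi^k\), which has degree greater than one on it because \(F_A\) is polarized. So the probability above tends to zero. We conclude that almost every \(\sigma\in\cG\) fixing an end lies in a coset \(\cG_\epsilon\) with \(\det(1-u)\ne0\).

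\medskip\noindent\emph{Step 3: the Lefschetz formula.}
Take a smooth projective model \(\tilde V\) of \(V\) on which \(\Delta'\) acts, with equivariant morphisms to \(A\) and \(\tilde Y_H\). The general fibers of \(\tilde V\to A\) are rationally connected, so the higher direct images of \(\cO_{\tilde V}\) vanish~\cite[Theorem 7.1]{Kol}. Thus \(H^i(\tilde V,\cO)=H^i(A,\cO)=\bigwedge^iH^1(A,\cO)\), and
\[\sum_i(-1)^i\operatorname{tr}\bigl(\epsilon^*\mid H^i(\tilde V,\cO)\bigr)=\overline{\det(1-u)}.\]
Here the bar is complex conjugation, and the determinant is \(1\) if \(A\) is a point. When this number is nonzero, the holomorphic Lefschetz formula shows that \(\epsilon\) has a fixed point on \(\tilde V\). Its image in \(\tilde Y_H\) is fixed by \(\delta\).
\end{proof}

\subsection{Exceptional Points}

Suppose \(f^n(x')=x\). By Proposition~\ref{prop:decomposition} and~\eqref{eq:phi},
\begin{equation}\label{eq:local}
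\varphi^{-n}(\bar D_{x'})\text{ is conjugate to an open subgroup of }\bar D_x.
\end{equation}
This subgroup is the image of \(D_x\cap G_v\), for a vertex \(v\) corresponding to \(x'\). It is all of \(\bar D_x\) if \(f^n\) is \'etale at \(x'\). Define
\[\Sigma_\kappa=\{x\in X(\CC):\bar D_x\cap S_\kappa\ne\emptyset\}.\]

\begin{proposition}\label{prop:finite}
The set \(\Sigma_\kappa\) is finite. It satisfies \(f(\Sigma_\kappa)\subseteq\Sigma_\kappa\) and \(f^{-1}(\Sigma_\kappa)\setminus R\subseteq\Sigma_\kappa\).
\end{proposition}
\begin{proof}
The inclusions follow from~\eqref{eq:local} and the invariance of \(S_\kappa\). By compactness, \(x\in\Sigma_\kappa\) if and only if, for every \(H\in\cN\), some element of the image of \(S_\kappa\) in \(G/H\) fixes a point of \(Y_H\) above \(x\). So \(\Sigma_\kappa\) is Zariski closed.

Suppose it is infinite. The finite map \(f\) sends its components of maximal dimension onto such components. So one of them, \(W\), satisfies \(f^k(W)=W\) for some \(k\ge1\). The map \(h=f^k|_W\) has degree at least two.

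For each \(H\in\cN\), the order of the image of \(D_x\) in \(G/H\) is constant for \(x\) in a dense open subset of \(W\). Call \(x\in W\) \emph{general} if it lies in all these open sets and has \(\deg h\) preimages under \(h\). The points that are not general lie, together with their forward images, in a countable union of proper closed subsets of \(W\). Choose \(x\in W(\CC)\) outside this union. Then \(x\) has infinitely many backward orbits \(x=x_0,x_1,x_2,\dots\) under \(h\), and all their points are general.

By Proposition~\ref{prop:decomposition}(a), each backward orbit determines a \(D_x\)-orbit \(O\subseteq\partial T\), and different backward orbits determine different \(D_x\)-orbits. Let \(\eta\in O\), and let \(v\) be its vertex on level \(kn\). By~\eqref{eq:phi}, the image of \(D_x\cap G_v\) in \(G/H\) has the same order as the image of \(D_{x_n}\). Since \(x\) and \(x_n\) are general, this is the order of the image of \(D_x\). So \(D_x\cap G_v\) surjects onto \(\bar D_x\). By compactness, so does \(D_x\cap G_\eta\). Therefore \(O\) is a single orbit of \(M=D_x\cap N\).

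Now take \(g\in D_x\) with \(\bar g\in S_\kappa\). It normalizes \(M\) and preserves infinitely many \(M\)-orbits, contrary to Lemma~\ref{lem:bound}.
\end{proof}

It remains to find a cycle in \(\Sigma_\kappa\) that avoids \(R\). For this we use Theorem~\ref{thm:group}(b), whose conclusion applies to every element of a coset and hence to elements of decomposition groups.

\begin{proposition}\label{prop:etale}
For almost every \(\gamma\in\Gamma^+\) there are an integer \(J\) and a periodic point \(x\in\Sigma_{\kappa(\gamma)}\) such that every iterate of \(f\) is \'etale at \(x\), and \(\varphi^{-J}(\gamma)\) is conjugate to an element of \(\bar D_x\).
\end{proposition}
\begin{proof}
Take \(\gamma\) satisfying Proposition~\ref{prop:lefschetz} and Theorem~\ref{thm:group}(b). Let \(J\) be the integer given by the latter, and put \(\kappa=\kappa(\gamma)\). By Lemma~\ref{lem:local}(a), \(\gamma\) is in the image of a decomposition group of a divisorial valuation \(w\) centered at a closed point. Restricting \(w\) along \((f^J)^*\) and normalizing gives a divisorial valuation \(w_0\), also centered at a closed point, such that \(w\) lies over \(w_0\) at level \(J\).

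By Proposition~\ref{prop:decomposition}(a) and~\eqref{eq:phi}, some \(g\in D_{w_0}\) fixes a vertex on level \(J\) and has \(\bar g\) conjugate to \(\varphi^{-J}(\gamma)\). By the choice of \(J\), it fixes an end \(\eta\). The group \(I_{w_0}\) commutes with \(g\), so \(g\) fixes every point of \(I_{w_0}\eta\). Since \(\bar g\in S_\kappa\), Lemma~\ref{lem:bound} gives \(|I_{w_0}\eta|\le\kappa\).

Let \(w_n\) be the valuation corresponding to the vertex of \(\eta\) on level \(n\). By Proposition~\ref{prop:decomposition}(c),
\begin{equation}\label{eq:ramification}
w_n\circ(f^n)^*=e_nw_0\qquad\text{with }e_n\le\kappa.
\end{equation}
The centers \(x_n\) of the \(w_n\) are closed points with \(f(x_{n+1})=x_n\). The sections of \(g\) along \(\eta\) show that they all lie in \(\Sigma_\kappa\). An infinite backward orbit in a finite set is periodic. So \(x=x_0\) has some period \(k\), and \(x_{kn}=x\) for all \(n\). Also \(g\) lies in a decomposition group of \(x\).

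It remains to show that \(h=f^k\) is \'etale at \(x\). Let \(\fm\) be the maximal ideal of \(\cO_{X,x}\). This ring is analytically irreducible because \(X\) is normal. By Izumi's theorem in the form given by Rees~\cite{Ree}, there is a constant \(C\) such that \(w_0(s)\le C\ord_\fm(s)\) for all nonzero \(s\in\fm\).

Suppose \(h^*\) is not bijective on \(\fm/\fm^2\), and choose an integer \(\ell>\max(\kappa C,1)\). By Fitting's lemma, the generalized kernel of \(h^*\) on \(\fm/\fm^\ell\) surjects onto its generalized kernel on \(\fm/\fm^2\). So there are \(s\in\fm\setminus\fm^2\) and \(n\) with \((h^n)^*s\in\fm^\ell\). The valuation \(w_{kn}\) is centered at \(x\), so~\eqref{eq:ramification} gives
\[\ell\le w_{kn}\bigl((h^n)^*s\bigr)\le\kappa\,w_0(s)\le\kappa C,\]
a contradiction. Thus \(h^*\) is bijective on \(\fm/\fm^2\). It is then a surjective endomorphism of the completed local ring, hence an automorphism, and \(h\) is \'etale at \(x\).
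\end{proof}

\begin{lemma}\label{lem:finiteorder}
If every iterate of \(f\) is \'etale at \(x\), then \(\bar D_x\) is finite.
\end{lemma}
\begin{proof}
The set of points \(x'\) with \(\bar D_{x'}\) infinite is contained in \(B\), and equals its own preimage by~\eqref{eq:local}. Since \(f\) is open, its Zariski closure \(B'\) also satisfies \(f^{-1}(B')=B'\). Some iterate \(f^k\) maps each component of \(B'\) onto itself.

Suppose \(x\) lies on a component \(W\). Then \(f^k\) is \'etale at all points of a dense open subset of \(W\). The \(f^k\)-preimages of a sufficiently general point of \(W\) all lie in that subset, so there are \(q^{kr}\) of them. But \(f^k|_W\) has degree \(q^{k\dim W}<q^{kr}\), a contradiction. Hence \(x\notin B'\).
\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:exceptional}
Let \(f\) be a polarized endomorphism of a normal complex projective variety of positive dimension. If \(f\) has no exceptional set, then \(\FPP(f)=0\).
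\end{theorem}
\begin{proof}
Suppose \(\FPP(f)>0\). Then \(\Gamma^+\) has positive measure. Proposition~\ref{prop:etale} gives, for some \(\kappa\), a periodic point \(x\in\Sigma_\kappa\) at which every iterate is \'etale. Put
\[\Sigma=\{x'\in X(\CC):\text{for some }n\ge0,\ f^n(x')=x\text{ and }f^n\text{ is \'etale at }x'\}.\]
This set contains \(x\). By Proposition~\ref{prop:finite} it lies in \(\Sigma_\kappa\), so it is finite. Clearly \(f^{-1}(\Sigma)\setminus R\subseteq\Sigma\). For \(x'\in\Sigma\) we may arrange that \(n\ge1\) by adding the period of \(x\). Then \(x'\notin R\) and \(f(x')\in\Sigma\), by multiplicativity of local degrees. So \(\Sigma\) is exceptional.
\end{proof}

Recall the numbers \(b_{m,n}(\delta)\) from the introduction. From here on their indices run over the multiples of the order of \(\alpha\).

\begin{lemma}\label{lem:moments}
For any Galois dynamical pullback and any \(\delta\in\Delta\), the average of \(\chi_m\chi_n\) over \(\cG_\delta\) is \(b_{m,n}(\delta)\). The proportion of \(\cG_\delta\) that fixes an end is at least \(1/\sup_nb_{n,n}(\delta)\).
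\end{lemma}
\begin{proof}
Since \(Y\) is normal, the iterates of \(F\) are universally open, so every component of their fiber product dominates \(Y\). The components therefore correspond to the orbits of \(\Gal(\Omega/\CC(y))\) on \(F^{-m}(y)\times F^{-n}(y)\). Every \(\sigma\in\cG\) preserves the \(\Omega\)-points of each component. So by~\eqref{eq:twist}, \(\cG_\delta\) preserves an orbit on pairs of vertices exactly when \(\delta\times\delta\) preserves the corresponding component. The first claim follows from Lemma~\ref{lem:burnside}.

In particular, \(\chi_n\) has average \(b_{0,n}(\delta)=1\). By the Cauchy--Schwarz inequality, \(\chi_n>0\) with probability at least \(1/b_{n,n}(\delta)\). Let \(n\to\infty\).
\end{proof}

\begin{theorem}\label{thm:formula}
Let \(f\) be a polarized endomorphism of a normal complex projective variety of positive dimension.
\begin{parts}
\item \(\FPP(f)>0\) if and only if some Galois dynamical pullback of \(f\) has a bounded deck transformation.
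\item There is a Galois dynamical pullback, whose deck group \(\Delta\) is a quotient of \(G\), such that \(\kappa(\delta)=\lim_m\lim_n b_{m,n}(\delta)\) is a positive integer for every bounded \(\delta\in\Delta\), and
\[\FPP(f)=\frac1{|\Delta|}\sum_{\delta\text{ bounded}}\frac1{\kappa(\delta)}.\]
In particular, \(\FPP(f)\) is rational.
\end{parts}
\end{theorem}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:moments} and part (b). We prove (b).

\medskip\noindent\emph{Step 1: reduction to a finite quotient.}
By Proposition~\ref{prop:etale} and Lemma~\ref{lem:finiteorder}, almost every \(\gamma\in\Gamma^+\) has finite order. By Proposition~\ref{prop:lefschetz} and Lemma~\ref{lem:local}(b), almost all of \(\Gamma^+\) then lies in finitely many conjugacy classes. Let \(\Gamma^\circ\) be the union of the classes of positive measure in \(\Gamma^+\). There are finitely many, they are permuted by \(\varphi\), and \(\Gamma^+\setminus\Gamma^\circ\) is null.

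The class of \(\gamma\) is the intersection, over \(H\in\cN\), of the preimages of its classes in \(G/H\). These preimages are clopen, and their measures are reciprocals of integers, namely of the orders of centralizers. If the class has positive measure, they must therefore stabilize. So we may choose \(H\in\cN\) such that each class in \(\Gamma^\circ\) is a union of cosets of \(H/N\). Let \(\Theta\) be the image of \(\Gamma^\circ\) in \(G/H\). The function \(\kappa\) is constant on conjugacy classes, so it descends to \(\Theta\), and
\[\FPP(f)=\int_{\Gamma^\circ}\frac{d\gamma}{\kappa(\gamma)}=\frac1{[G:H]}\sum_{\delta\in\Theta}\frac1{\kappa(\delta)}.\]

We use the pullback \(Y_H\), and match each deck transformation \(\delta\) with the image of \(\cG_\delta\) in \(G/H\). If \(\delta\notin\Theta\), almost no element of \(\cG_\delta\) fixes an end, so \(\delta\) is unbounded by Lemma~\ref{lem:moments}. If \(\delta\in\Theta\), the elements \(\gamma\in\Gamma\) above it are all conjugate, so \(b_{m,n}(\delta)=\int\chi_m\chi_n\,d\mu_\gamma\) for any of them. By~\eqref{eq:weak} and Theorem~\ref{thm:group}(a),
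\[\lim_m\lim_nb_{m,n}(\delta)=\lim_m\int\chi_m\,d\nu_\gamma=\kappa(\gamma).\]

\medskip\noindent\emph{Step 2: every \(\delta\in\Theta\) is bounded.}
Let \(G^\circ\) be the preimage of \(\Gamma^\circ\) in \(G\). It is compact, and by~\eqref{eq:phi} it is closed under taking sections at fixed vertices. We claim that no \(g\in G^\circ\) fixes two ends.

Suppose otherwise. After taking a section and conjugating, we may assume that \(g\in P\) and that \(g\) fixes an end whose first letter is not \(0\). Put \(\gamma=\bar g\), and choose \(k\ge1\) with \(\varphi^k(\gamma)\) conjugate to \(\gamma\). Since \(P\) surjects onto \(\Gamma\), each set \(P\cap\varphi^{jk}(\gamma)\) with \(j\ge0\) contains a \(P\)-conjugate of \(g\). Lift this conjugate through the surjection \(\pi^{jk}:P\to P\). We obtain \(p_j\in P\cap\gamma\) fixing an end \(\eta_j\) that begins with exactly \(jk\) zeros.

The ends \(\eta_j\) lie in distinct orbits of \(M=P\cap N\). Each of these orbits is preserved by \(g\), because \(g\in p_jM\). This contradicts Lemma~\ref{lem:bound}, and proves the claim.

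By compactness, there is \(m\) such that no element of \(G^\circ\) fixes two vertices on level \(m\) with different first letters. Applying this to sections, we see that for \(n\geq m\) all vertices on level \(n\) fixed by an element of \(G^\circ\) share their first \(n-m\) letters. Hence \(\chi_n\le d^m\) on \(G^\circ\) for all \(n\). By Lemma~\ref{lem:moments}, every \(\delta\in\Theta\) is bounded.
\end{proof}

The identity is never bounded, since the number of components of \(\{F^n(y)=F^n(y')\}\) increases strictly with \(n\). So \(\FPP(f)>0\) requires a nontrivial Galois dynamical pullback inside \(K_\infty\). For \(X=\PP^1\), this is the characteristic zero case of the vanishing theorem in~\cite{Rad26}, without its martingale hypothesis.

\section{Applications}\label{sec:applications}

\subsection{Periodic Points Modulo Primes}

The passage from fixed-point proportions to periodic points follows~\cite{JKMT}, where it is carried out for the projective line.

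\begin{corollary}
Let \(f\) be a polarized endomorphism of a geometrically integral normal projective variety \(X\) of positive dimension over a number field \(k\). Fix a model over a ring of \(S\)-integers. If \(f\) has no exceptional set over \(\CC\), then for every \(\varepsilon>0\) the primes \(\fp\) of \(k\) with
\[\frac{\#\Per(f,X(\FF_\fp))}{\#X(\FF_\fp)}<\varepsilon\]
have positive lower density. In particular, the lower limit of this ratio is zero.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:exceptional}, there is \(n\) such that the proportion \(\rho\) of elements of \(G/G(n)\) fixing a vertex on level \(n\) is less than \(\varepsilon\). Choose a smooth dense open \(U\subseteq X\) over which \(f^n\) is \'etale. The geometric Galois closure of \(f^{-n}(U)\to U\), together with its deck transformations and its map to \(f^{-n}(U)\), is defined over a finite Galois extension \(k'/k\).

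For all but finitely many \(\fp\) that split completely in \(k'\), this cover reduces to a geometrically connected \(G/G(n)\)-cover over \(\FF_\fp\). A point of \(U(\FF_\fp)\) lies in \(f^n(X(\FF_\fp))\) exactly when its Frobenius class fixes a vertex on level \(n\). The Lang--Weil estimates, applied to the twists of the cover, give
\[\#f^n(X(\FF_\fp))=\bigl(\rho+O(|\FF_\fp|^{-1/2})\bigr)\,\#X(\FF_\fp),\]
with a constant independent of \(\fp\). Every periodic point lies in this image, and the split primes have positive density.
\end{proof}

\subsection{Maps with Positive Fixed-Point Proportion}

Suppose \(F\) commutes with \(\Delta\), and the diagonal is the only component of \(\{F(y)=F(y')\}\) preserved by \(\delta\times\delta\). Then \(b_{n,n}(\delta)=1\) for all \(n\). Indeed, given a nondiagonal invariant component for \(F^n\), its last nondiagonal image under the iterates of \(F\times F\) would be such a component for \(F\).

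\begin{example}\label{ex:cyclic}
Let \(\ell\) be a prime and let \(q\ge2\) be prime to \(\ell\). Let \(\Delta\cong\ZZ/\ell\) permute the coordinates of \(Y=\PP^{\ell-1}\) cyclically. Let \(F\) be the coordinatewise \(q\)-th power map followed by any invertible circulant matrix. It commutes with \(\Delta\), and descends to a polarized endomorphism \(f\) of \(Y/\Delta\).

The components of \(\{F(y)=F(y')\}\) are the graphs of the diagonal transformations whose entries \(\zeta_i\) are \(q\)-th roots of unity. If a nontrivial element of \(\Delta\) preserves such a graph, then \(\zeta_{i+1}/\zeta_i\) is independent of \(i\in\ZZ/\ell\). This ratio is both an \(\ell\)-th and a \(q\)-th root of unity, so the graph is the diagonal. Lemma~\ref{lem:moments} gives
\[\FPP(f)\ge1-1/\ell.\]
Thus the fixed-point proportion can be arbitrarily close to \(1\).
\end{example}

\begin{example}
Take \(\ell=2\) and \(q=3\) in Example~\ref{ex:cyclic}. In a suitable coordinate, the deck transformation is \(s\mapsto-s\), and \(F(s)=\lambda s(s^2+3)/(3s^2+1)\) with \(\lambda\neq0\) arbitrary. Putting \(x=s^2\) and \(\lambda^2=18\) gives
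\[f(x)=\frac{18x(x+3)^2}{(3x+1)^2},\qquad\FPP(f)\ge\frac12.\]
The set \(\{0,\infty\}\) is exceptional. The point \(1\) is critical and has infinite orbit, since \(f(x)>2x\) for real \(x>0\). So \(f\) is neither a Chebyshev nor a Latt\`es map, although it was conjectured in~\cite{FR26a} (see also~\cite{Rad26}) that only those have positive proportion.

The \(r\)-th symmetric power of \(f\) is an endomorphism of \(\PP^r\). It is post-critically infinite, because the divisors containing \(1\) form a critical hyperplane with infinite orbit. It has the Galois dynamical pullback \(F\times\dots\times F\) on \((\PP^1)^r\), with deck group \(\{\pm1\}\wr S_r\). The element \((-1,\dots,-1)\) has \(b_{n,n}=1\) for all \(n\). So this endomorphism of \(\PP^r\) also has positive fixed-point proportion.
\end{example}

\end{document}
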